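\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{THM}{Theorem}
\newtheorem{PROP}{Proposition}
\newtheorem{LEM}{Lemma}
\theoremstyle{remark}
\newtheorem{REM}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Law{\operatorname{Law}}
\def\Tr{\operatorname{Tr}}
\def\dd{\mathbf d}
\def\HH{\mathcal H}

\title{Sampling Diffusions with Non-Smooth Coefficients\\ Faster than Time Stepping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider uniformly elliptic diffusions whose H\"older continuous coefficients vary on a small length scale $\ell$ and have no other structure. Time stepping needs at least of the order of $\ell^{-2}$ steps to simulate such a process on a unit interval. We break this barrier in every dimension and for every ellipticity ratio. For some $\delta>0$, the terminal law can be sampled within $\varepsilon$ in total variation at expected cost $O(\ell^{-2(1-\delta)}\log^C(1/\varepsilon))$. For a fixed driftless diffusion, the position at time $T$ can be sampled at a cost of order $T^{1-\delta}$, even when the coefficients depend on time.
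\end{abstract}

\section{Introduction}

\subsection{Setting.}
We are interested in simulating the solution of the $d$-dimensional equation
\begin{equation}\label{SDE}
X_t=x+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s .
\end{equation}
The matrix $a=\sigma\sigma^*$ is uniformly elliptic, and $a,b$ are bounded and $\gamma$-H\"older continuous, so that \eqref{SDE} has a unique weak solution. We write the H\"older constant as $\ell^{-\gamma}$. Thus $\ell$ is the distance over which the coefficients can change by an amount of order one. No periodicity, stationarity or separation of scales is assumed. The question is how much work a sample of $X_1$ with a prescribed weak error requires when $\ell$ is small.

For smooth coefficients the Euler scheme with step $h$ has weak error of order $h$, see Talay and Tubaro \cite{TT}. For H\"older coefficients, Mikulevi\v cius and Platen \cite{MP} obtained the order $h^{\gamma/2}$. Konakov and Menozzi \cite{KM}, whose paper is our starting point, extended this rate to densities, up to a vanishing loss in the exponent. One of their motivations was the very irregular diffusion coefficients of random media. Rough drifts have since been studied extensively, see for instance \cite{BJ,Ho,JM}. In such results the regularity of $a$ is fixed and enters the constants.

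When $\ell$ is small, the step has to resolve the time scale $\ell^2$. For example, let $d=1$ and let $a$ be $\ell$-periodic in space. For $h\gg\ell^2$ the Euler scheme sees the arithmetic mean of $a$, whereas the diffusion is governed by the harmonic mean. At least of the order of $\ell^{-2}$ steps are therefore needed, even for a modest accuracy.

Exact and unbiased methods \cite{BR,BK,BZ} remove the discretization bias but do not address this cost. Methods that step over the small scales rely on additional structure, such as explicit exit laws \cite{Mu} or scale separation \cite{EE}. Quantum speed-ups have been studied for reversible chains \cite{AS} and for numerical homogenization \cite{BDP}. For general $a$ there is a serious obstacle to any coarse graining. By the examples of Nadirashvili \cite{Na} and Safonov \cite{Sa}, when $d\ge3$, two smooth uniformly elliptic approximations of the same measurable matrix can have different limiting laws. To our knowledge, no algorithm of cost $o(\ell^{-2})$ was known for the whole class, even for the computation of one expectation to a fixed accuracy. We give a sampler that saves a power of $\ell$ and whose cost is polylogarithmic in the accuracy.

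The idea is as follows. Consider a block of $N$ steps of a driftless diffusion. Let $z^*$ be the space-time point at the initial position, slightly after the end of the block. With a small probability $p$, the algorithm jumps to $z^*$ without evaluating anything. Otherwise it has to sample the true law minus $p$ times the law issued from $z^*$. Harnack's inequality says that this difference is positive, and we show that it can be sampled.

Doing so at the start of the block would cost more than was saved. Instead we carry the negative mass along the trajectory as a martingale. This martingale concentrates on the paths that end close to $z^*$, where the cancellation is cheap. It is explicit because the increments of $X$ are centered. Carrying it multiplies the cost by $1+O(N^{-1/2})$, while $p$ does not depend on $N$. A fixed fraction of the work is thus saved without any bias, and repeating this on every scale saves a power.

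Several ingredients are borrowed. The splitting of a transition law goes back to Nummelin \cite{Nu}, and its implementation by Bernoulli factories is familiar in perfect simulation \cite{AGT,LDL}. The shrinking radii of Section \ref{SEC_HARNACK} imitate the classical derivation of Harnack's inequality from an oscillation estimate \cite{KS,BL}. On the smallest scale we combine a randomized parametrix series, as in \cite{BK}, with rejection sampling in the spirit of \cite{BR}.

\subsection{Assumptions and Main Results.}
For $z=(t,x)$ and $z'=(t',x')$ put $\dd(z,z')=|t-t'|^{1/2}\vee|x-x'|$. We work under the following conditions on $[0,\infty)\times\R^d$.
\begin{trivlist}
\item[\textbf{(A1)}] \textbf{(Bounded drift).} $|b|\le K_1$ for some $K_1\ge1$.
\item[\textbf{(A2)}] \textbf{(Uniform ellipticity).} $\Lambda^{-1}I\le a\le\Lambda I$ for some $\Lambda\ge1$.
\item[\textbf{(H$_\ell$)}] \textbf{(H\"older continuity on the scale $\ell$).} For some $\gamma,\ell\in(0,1]$,
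\[
|a(z)-a(z')|+|b(z)-b(z')|\le\big(\dd(z,z')/\ell\big)^\gamma .
\]
\end{trivlist}
Up to the normalization of the H\"older constant, this is the H\"older framework of \cite{KM}.

An algorithm knows $d,\Lambda,\gamma,K_1,\ell$ and has access to $(a,b)$ only through point evaluations. We use the real number model. One unit is charged for an evaluation, a uniform random number, an arithmetic operation, a comparison or an elementary function. \emph{Cost} always means expected cost. We write $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$.

\begin{THM}[Sampling with rough coefficients]\label{THM_ROUGH}
There exist $\delta=\delta(d,\Lambda)>0$, $C=C(d,\Lambda,\gamma,K_1)$ and a randomized algorithm with the following property. Under \textbf{(A1)}, \textbf{(A2)} and \textbf{(H$_\ell$)}, for all $x\in\R^d$ and $\varepsilon\in(0,1/2)$, it returns $\widehat X$ with
\[
\|\Law(\widehat X)-\Law(X_1)\|\le\varepsilon
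\]
at cost at most $C\,\ell^{-2(1-\delta)}\log^C(1/\varepsilon)$.
\end{THM}

\begin{THM}[Sampling in sublinear time]\label{THM_LONG}
There exist $\delta=\delta(d,\Lambda)>0$, $C=C(d,\Lambda,\gamma)$ and a randomized algorithm with the following property. If $b=0$ and \textbf{(A2)}, \textbf{(H$_1$)} hold, then for all $x\in\R^d$, $T>0$ and $\varepsilon\in(0,1/2)$ it returns $\widehat X$ with
\[
\|\Law(\widehat X)-\Law(X_T)\|\le\varepsilon
\]
at cost at most $C\,(1\vee T)^{1-\delta}\log^C(1/\varepsilon)$.
\end{THM}

\begin{REM}[Most of the medium is never inspected]
There is no preprocessing, and the bounds hold for each individual coefficient. In Theorem \ref{THM_LONG} the restrictions of $a$ to different slabs $[i,i+1]\times\R^d$ may be unrelated, and the diffusion crosses all of them. For $\varepsilon=T^{-100}$, say, the algorithm looks at a vanishing fraction of these slabs.
\end{REM}

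\begin{REM}[About the assumptions of Theorem \ref{THM_LONG}]
Neither ellipticity nor the absence of drift can be dropped. Let $d=1$, $\varepsilon=1/10$, $T\in\mathbb N$ and $\phi(t)=(t\wedge(1-t))_+$.

For $a=0$ and $a=\phi(t-i)$ the laws of $X_T$ are mutually singular. A sampler run on $a=0$ must therefore query each slab with probability at least $4/5$, and it costs at least $4T/5$.

Next take $a=1$ and $b=\sum_i\xi_i\phi(t-i)$, with i.i.d.\ signs $\xi_i$ of mean $\pm C_*T^{-1/2}$. If the constant $C_*$ is large, the sign of $\widehat X$ identifies the sign of this mean with probability at least $4/5$. Each query adds $O(1/T)$ to the relative entropy between the two transcripts. By Pinsker's inequality the cost is at least $cT$.
\end{REM}

\begin{REM}[About the exponent]
The proof gives a very small $\delta$ and large constants. We do not claim that the algorithm is practical, and we do not determine the best exponent. The theorems show that the exponent of time stepping is not optimal for any $d$ and $\Lambda$.
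\end{REM}

\subsection{Some Consequences.}
\subsubsection{Expectations and parabolic equations.}
Let $f$ be measurable with $|f|\le1$. Averaging $O(\varepsilon^{-2})$ independent samples gives $\E f(X_1)$ with root mean square error $\varepsilon$ at cost
\[
C\,\ell^{-2(1-\delta)}\varepsilon^{-2}\log^C(1/\varepsilon).
\]
The same bound thus holds for point values of solutions of the Cauchy problem for $\partial_t+b\cdot\nabla+\frac12\Tr(aD^2)$. No Cordes or small-contrast condition is needed.

\subsubsection{Several observation dates.}
In the setting of Theorem \ref{THM_LONG}, take $n\le T$ dates in $[0,T]$. Apply the theorem between consecutive dates with accuracy $\varepsilon/n$. By the Markov property and H\"older's inequality, the joint law is sampled within $\varepsilon$ at cost $Cn^\delta T^{1-\delta}\log^C(n/\varepsilon)$.

\medskip
Section \ref{SEC_MOVES} introduces the objects on which the recursion acts. Section \ref{SEC_MAIN} states four propositions and derives the theorems from them. The propositions are proved in Section \ref{SEC_TECH}.

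\section{Bounded Moves and Stability Estimates}\label{SEC_MOVES}
Except in Section \ref{SEC_DRIFT}, we work under the assumptions of Theorem \ref{THM_LONG}. We set
\[
m=m_0+\lceil\log((1+T)/\varepsilon)\rceil,\qquad B=8/\gamma,
\]
where $m_0=m_0(d,\Lambda,\gamma)$ is a sufficiently large integer. The constants $C,c$ depend only on $d$ and $\Lambda$, unless stated otherwise. Every call of a random procedure uses fresh randomness. Costs of repeated calls are added by conditioning, that is, by Wald's identity.

\subsection{Two Classical Estimates.}
For $z=(t,x)$ and $u\ge t$, let $P_u(z,\cdot)$ be the law of $X_u$ given $X_t=x$.

The H\"older estimate of Krylov and Safonov \cite{KS} provides $\beta\in(0,1)$ and $C_0\ge1$, depending only on $d,\Lambda$, with the following property. If $v$ is a classical solution of $\partial_tv+\frac12\Tr(aD^2v)=0$ on $[0,u)\times\R^d$ with values in $[0,1]$, then $|v(z)-v(z')|\le C_0(\dd(z,z')/s)^\beta$ whenever $t\vee t'\le u-s^2$. Taking $v=P_uf$ with $f$ continuous gives
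\begin{equation}\label{KS}
\|P_u(z,\cdot)-P_u(z',\cdot)\|\le C_0\big(\dd(z,z')/s\big)^\beta,\qquad t\vee t'\le u-s^2 .
\end{equation}

We also use the support estimate
\begin{equation}\label{SUPP}
P_{t+s^2}\big(z,B(y,s)\big)\ge c_0>0\qquad\text{if }|y-x|\le3s .
\end{equation}
To check it, scale to $t=0$, $s=1$, and let $\mathbb Q$ be the law obtained by adding the drift $-\lambda(X-y)$. Then $\E_{\mathbb Q}|X_v-y|^2\le9e^{-2\lambda v}+d\Lambda/(2\lambda)$. For a suitable $\lambda=\lambda(d,\Lambda)$ we get $\mathbb Q(|X_1-y|<1)\ge1/2$. By Girsanov's theorem the relative entropy of $\mathbb Q$ with respect to $\P$ is at most $C$, and \eqref{SUPP} follows.

\subsection{Moves and Runs.}
For finite measures $\mu,\nu$ on $[0,u]\times\R^d$, write
\[
\mu\sim_u\nu\qquad\text{if}\qquad\int\mu(dz)P_u(z,\cdot)=\int\nu(dz)P_u(z,\cdot).
\]
This relation is linear, and it implies $\mu\sim_v\nu$ for $v\ge u$. The law of $(\tau,X_\tau)$ at a stopping time $\tau\le u$ is equivalent to the initial Dirac mass. We shall also use equivalent laws that do not come from stopping times. For a random point issued from $z=(t,x)$, we denote its coordinates by $(t+\Delta t,x+\Delta x)$.

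\begin{LEM}\label{LEM_EQ}
(i) Let $(Z_k)$ be an adapted sequence with $Z_0=z$, and let $\tau$ be an a.s.\ finite stopping time. Suppose that on $\{k<\tau\}$ the conditional law of $Z_{k+1}$ is $\sim_u\delta_{Z_k}$. Then $\Law(Z_\tau)\sim_u\delta_z$.

(ii) If $\mu\sim_u\delta_z$ has bounded support, then under $\mu$ we have $\E\Delta x=0$ and
\[
\big(\Lambda^{-1}(u-t)-\Lambda\,\E[u-t-\Delta t]\big)I\le\E[\Delta x\,\Delta x^*]\le\Lambda(u-t)I .
\]
\end{LEM}
\begin{proof}
For (i), $P_u(Z_{k\wedge\tau},S)$ is a bounded martingale for each Borel set $S$. For (ii), $P_u((t',x'),\cdot)$ has mean $x'$ and covariance between $\Lambda^{-1}(u-t')I$ and $\Lambda(u-t')I$. Compare the first two moments of $\int\mu(dz')P_u(z',\cdot)$ and $P_u(z,\cdot)$.
\end{proof}

Fix
\[
\kappa=\frac1{2\Lambda^2},\qquad A=2+\sqrt{2d\Lambda/\kappa}.
\]
An \emph{$r$-move from $z=(t,x)$} is a probability measure $\pi$ on $[t,t+r^2]\times\bar B(x,Ar)$ such that
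\[
\pi\sim_{t+r^2}\delta_z,\qquad\pi(\Delta t=r^2)\ge1-\kappa .
\]
By Lemma \ref{LEM_EQ}(ii), every $r$-move satisfies
\begin{equation}\label{MOM}
\E\Delta x=0,\qquad\E[\Delta x\,\Delta x^*]\ge\frac{r^2}{2\Lambda}I,\qquad\E\Delta t\ge\frac{r^2}2 .
\end{equation}

A \emph{run from $z$ to time $u$ with $k$ attempts} is the following procedure. From the current point $(t',x')$, make a $\sqrt{u-t'}$-move. Repeat until time $u$ is reached or $k$ moves have been made. Let $\pi$ be the law of the final point. Time $u$ is missed with probability at most $\kappa^k\le2^{-k}$. Together with Lemma \ref{LEM_EQ}(i), this gives
\begin{equation}\label{RUN}
\pi\sim_u\delta_z,\qquad|\Delta x|\le kA\sqrt{u-t},\qquad\|\pi-\delta_u\otimes P_u(z,\cdot)\|\le2^{-k}.
\end{equation}

\subsection{The Idealized Algorithm and the Induction Hypothesis.}
To keep all identities exact, we first allow two idealized instructions, each of unit cost. They are removed in Section \ref{SEC_LONG}.
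\begin{trivlist}
\item[\textbf{(I1)}] Given $z=(t,x)$ and $h\le m^{-B}$, return the exit point of the space-time diffusion started at $z$ from the cylinder $[t,t+h)\times B(x,m\sqrt h)$.
\item[\textbf{(I2)}] Given two laws $\pi,\pi'$ and a fresh sample $Z$ of $\pi$, return $Z'$ of law $\pi'$ such that $\P(Z'\ne Z)=\|\pi-\pi'\|$.
\end{trivlist}
By the exponential martingale inequality, \textbf{(I1)} stops before time $t+h$ with probability at most $Ce^{-cm^2}$. Instruction \textbf{(I2)} will be used only when $\|\pi-\pi'\|\le Ce^{-cm^2}$.

Let $\alpha\in(0,1]$ and $\Gamma\ge m$ be parameters, and put $g(r)=(1\vee r)^{2-\alpha}$. The induction hypothesis is the following.
\begin{trivlist}
\item[$\HH(R)$:] For every $r\le R$ and every $z$, we have a procedure that samples an $r$-move from $z$ at cost at most
\[
\Gamma\,g(r)\,\E[\Delta t]/r^2 .
\]
\end{trivlist}
For $r\ge1$ this is a price of $\Gamma r^{-\alpha}$ per unit of elapsed time. Under $\HH(s)$, a run of duration at most $s^2$ makes at most two moves on average. It therefore costs at most $3\Gamma g(s)$, whatever the number of attempts.

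\section{Cost Analysis and Derivation of the Main Results}\label{SEC_MAIN}

\subsection{The Key Propositions.}
In the next three propositions, all constants depend only on $d$ and $\Lambda$. In particular they do not depend on $\alpha$, $\Gamma$ or $m$. The first one turns \eqref{KS} into a coupling that can be sampled.

\begin{PROP}[Coalescence]\label{PROP_COUPLE}
There exist $C_1,n_0\ge1$ with the following property. Let $w=(t_w,x_w)$ and $\dd(w,w')\le\rho$. Put $u=t_w+(C_1\rho)^2$ and assume $\HH(C_1\rho)$. At cost at most $C\Gamma(g(\rho)+m^{n_0})$, one can sample a pair $(Z,Z')$ such that
\[
\Law(Z)\sim_u\delta_w,\qquad\Law(Z')\sim_u\delta_{w'},\qquad\P(Z=Z')\ge\tfrac12 .
\]
Both positions lie in $\bar B(x_w,C_1\rho)$, and the times of $Z,Z'$ are at least those of $w,w'$ respectively.
\end{PROP}

The second one is an algorithmic form of the parabolic Harnack inequality.

\begin{PROP}[Sampling the Harnack remainder]\label{PROP_HARNACK}
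There exist $\theta\in(0,1/4]$ and $C_2\ge1$ with the following property. Let $z=(t,x)$ and $z^*=(t+s^2,x^*)$, where $|x-x^*|\le s$ and $s\ge m^{n_0}$. Assume $\HH(2s)$. Then there is a probability measure $\nu_{z,z^*}$ on $[t,t+2s^2]\times\bar B(x^*,C_2s)$ such that
\begin{equation}\label{SPLIT}
\delta_z\sim_{t+2s^2}\theta\,\delta_{z^*}+(1-\theta)\,\nu_{z,z^*},
\end{equation}
and $\nu_{z,z^*}$ can be sampled at cost at most $C_2\Gamma g(s)$.
\end{PROP}

The third one contains the saving.

\begin{PROP}[A block at a reduced price]\label{PROP_BLOCK}
There exist $p\in(0,1)$ and $K\ge1$ with the following property. Let $r\ge m^{n_0}$ and assume $\HH(Kr)$. From every $z=(t,x)$ one can sample a law $\mu$ on $[t,t+K^2r^2]\times\bar B(x,Kr)$ such that
\[
\mu\sim_{t+K^2r^2}\delta_z,\qquad\mu(\Delta t\ge r^2)\ge p,
\]
at cost at most $(1-p/8)\,\Gamma r^{-\alpha}\,\E[\Delta t]$.
\end{PROP}

The last one is the only place where the H\"older constant of $a$ enters.

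\begin{PROP}[The microscopic step]\label{PROP_MICRO}
Without idealized instructions, the output of \textbf{(I1)} can be sampled within $Ce^{-cm^2}$ in total variation at cost $C$. Here $C,c$ depend on $d,\Lambda,\gamma$.
\end{PROP}

\subsection{Induction on the Scales.}
Choose $Q\ge2A$ such that $6/Q^2\le p/16$. Define $\alpha=\alpha(d,\Lambda)\in(0,1]$ by
\begin{equation}\label{ALPHA}
(KQ)^\alpha(1-p/16)=1 .
\end{equation}
Put $R_0=KQm^{n_0}$ and $\Gamma=C_3m^BR_0$, with $C_3$ large. We prove that $\HH(R)$ holds for every $R$.

\subsubsection{Small scales.}
Let $r\le R_0$, $n=\lceil m^B(1\vee r)^2\rceil$ and $h=r^2/n$. Then $h\le m^{-B}$ and $m\sqrt h\le r$. Apply \textbf{(I1)} up to $n$ times. Stop as soon as a step ends early or the position leaves $\bar B(x,(A-1)r)$.

The resulting law is supported in $[t,t+r^2]\times\bar B(x,Ar)$ and is $\sim_{t+r^2}\delta_z$. By Lemma \ref{LEM_EQ}(ii) and Chebyshev's inequality, it misses time $t+r^2$ with probability at most
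\[
\frac{d\Lambda}{(A-1)^2}+Cne^{-cm^2}\le\kappa ,
\]
since $n$ is at most polynomial in $m$. It is therefore an $r$-move. Its cost is at most $Cn\le Cm^BR_0\,g(r)\le\Gamma g(r)/2$. In view of \eqref{MOM}, this proves $\HH(R_0)$.

\subsubsection{Large scales.}
Let $R>R_0$ and assume $\HH(R/2)$. It suffices to construct an $R$-move with the required cost. Put $r=R/(KQ)$. Then $r\ge m^{n_0}$ and $Kr=R/Q\le R/2$, so Proposition \ref{PROP_BLOCK} applies.

Starting from $z=(t,x)$, apply blocks as long as the time is at most $t+R^2-K^2r^2$ and the position is in $\bar B(x,(A-2)R)$. This stops almost surely, because each block advances time by at least $r^2$ with probability at least $p$. If the position has left the ball, return the current point. Otherwise finish with a run to time $t+R^2$ with two attempts.

By Lemma \ref{LEM_EQ}(i) the resulting law is $\sim_{t+R^2}\delta_z$. Since $Q\ge2A$, we have $|\Delta x|\le AR$. Apply Lemma \ref{LEM_EQ}(ii) to the point reached after the last block. It shows that time $t+R^2$ is missed with probability at most $d\Lambda/(A-2)^2+\kappa^2\le\kappa$. We have thus obtained an $R$-move.

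The blocks cost at most $(1-p/8)\Gamma r^{-\alpha}\E\Delta t$ in total. Since $\E\Delta t\ge R^2/2$, the final run costs at most
\[
3\Gamma g(Kr)\le3\Gamma r^{-\alpha}R^2/Q^2\le6Q^{-2}\,\Gamma r^{-\alpha}\,\E\Delta t .
\]
By \eqref{ALPHA} the total is at most
\[
(1-p/16)\,\Gamma r^{-\alpha}\,\E\Delta t=\Gamma R^{-\alpha}\,\E\Delta t .
\]
This closes the induction.

\subsection{Proof of Theorem \ref{THM_LONG}.}\label{SEC_LONG}
Here constants may also depend on $\gamma$. The idealized algorithm makes a run from $(0,x)$ to time $T$ with $m^2$ attempts and returns its position. By \eqref{RUN} its error is at most $2^{-m^2}\le\varepsilon/4$. Its cost is at most $3\Gamma g(\sqrt T)$.

The actual algorithm replaces \textbf{(I1)} by the sampler of Proposition \ref{PROP_MICRO}, and \textbf{(I2)} by $Z':=Z$. Couple the two computations so that they agree until one of these replacements returns a different answer. Call this a discrepancy.

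Each use of \textbf{(I1)} causes a discrepancy with conditional probability at most $Ce^{-cm^2}$. The same holds for each use of \textbf{(I2)}, conditionally on the state of the idealized computation just before it starts to draw $Z$. Put $\mathcal C=C\Gamma g(\sqrt T)$ with $C$ large. Then $\mathcal C$ bounds both the expected number of such uses and the expected cost of the actual computation up to the first discrepancy. Since $\mathcal C\le Cm^C(1+T)$ and $(1+T)/\varepsilon\le e^m$,
\[
\P(\text{discrepancy})\le C\,\mathcal C\,e^{-cm^2}\le\varepsilon/4
\]
for $m_0$ large.

Finally, we stop the actual algorithm and return $x$ if it exceeds $4\mathcal C/\varepsilon$ operations or meets an undefined operation. By Markov's inequality, the probability that this happens before any discrepancy is at most $\varepsilon/4$. The total error is therefore at most $3\varepsilon/4$. The cost is at most
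\[
\mathcal C+\frac\varepsilon4\cdot\frac{4\mathcal C}\varepsilon\le Cm^{B+n_0}(1\vee T)^{1-\alpha/2}.
\]
The theorem follows with $\delta=\alpha/4$, which absorbs the powers of $\log(1+T)$. \qed

\subsection{Proof of Theorem \ref{THM_ROUGH}.}\label{SEC_DRIFT}
Here constants may also depend on $\gamma$ and $K_1$. We remove the drift by treating the Girsanov weight as an additional coordinate. Let $W'$ be an independent scalar Brownian motion, put $\chi(y)=2\wedge(\frac12\vee(1+K_1y))$, and consider
\[
dX^0=\sigma(t,X^0)\,dW,\qquad dY=\chi(Y)\big(K_1^{-1}(\sigma^{-1}b)(t,X^0)\cdot dW+dW'\big).
\]
This is a driftless diffusion in $\R^{d+1}$ with matrix
\[
\tilde a=\begin{pmatrix}a&\chi b/K_1\\ \chi b^*/K_1&\chi^2\,(1+b^*a^{-1}b/K_1^2)\end{pmatrix}.
\]
Its quadratic form at $(\xi,\xi')$ is $|\sigma^*\xi+\chi K_1^{-1}\sigma^{-1}b\,\xi'|^2+\chi^2\xi'^2$. Hence $\tilde a$ satisfies \textbf{(A2)} with a constant that depends only on $\Lambda$. It also satisfies \textbf{(H$_{c\ell}$)}. By parabolic scaling, Theorem \ref{THM_LONG} samples $(X^0,Y)$ at the end of any interval of length at most one, within $\varepsilon'$, at cost $C\ell^{-2(1-\delta)}\log^C(1/\varepsilon')$. The exponent $\delta$ depends only on $d$ and $\Lambda$.

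Divide $[0,1]$ into $n^2$ equal intervals. On each of them, start $X^0$ from the current position and $Y$ from $0$. Let $\mathcal E$ be the stochastic exponential of $\int\sigma^{-1}b\cdot dW+K_1W'$ on this interval. As long as $|K_1Y|\le1/2$, we have $\chi(Y)=1+K_1Y=\mathcal E$. This holds on the whole interval with probability at least $1-2e^{-cn^2}$. Since $\E\mathcal E^2\le C$, at the end of the interval we get
\[
\E|\chi(Y)-\mathcal E|\le Ce^{-cn^2}.
\]
By Girsanov's theorem, the law of $X^0$ weighted by $\mathcal E$ is the transition law of \eqref{SDE}.

Now sample $(X^0,Y)$ at the end of the interval and accept $X^0$ with probability $\chi(Y)/2\ge1/4$. Repeat until acceptance. The result is within $C(\varepsilon'+e^{-cn^2})$ of that transition law. The errors add over the $n^2$ intervals. Taking $n=\lceil C\log(1/\varepsilon)\rceil$ and $\varepsilon'=c\varepsilon/n^2$ proves the theorem. \qed

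\section{Proof of the Technical Results of Section \ref{SEC_MAIN}}\label{SEC_TECH}

\subsection{Proof of Proposition \ref{PROP_COUPLE}.}
We halve the distance between the two points $J=m^2$ times. Put
\[
\rho_j=2^{1-j}\rho,\qquad e_j=\frac1{40j^2},\qquad s_j=\rho_j\,(C_0/e_j)^{1/\beta}.
\]

\emph{Stage $j\le J$.} The two current points are at distance at most $\rho_j$. Let $u_j$ be the later of their times plus $s_j^2$. Let $\pi,\pi'$ be the laws of the runs from these points to time $u_j$ with $40j^2$ attempts. By \eqref{KS} and \eqref{RUN}, $\|\pi-\pi'\|\le3e_j$.

The positions under $\pi$ and $\pi'$ lie in a common ball of radius $Cj^C\rho_j$. Partition the copy of this ball at time $u_j$ into cells of diameter at most $\rho_{j+1}$. Add one exceptional cell for all the points of earlier time. The total number of cells is $n_j\le Cj^C$.

Draw $n=\lceil n_j/e_j^2\rceil$ independent samples from each of $\pi$ and $\pi'$. Match the two lists bijectively so that as many pairs as possible share a cell. Select one of the $n$ pairs uniformly and take it as the new pair of points. The selected index in either list is uniform and independent of the samples. Hence the new points have exactly the laws $\pi$ and $\pi'$.

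The fraction of pairs that do not share a cell equals the total variation distance between the two empirical distributions on the cells. By the Cauchy--Schwarz inequality, each empirical distribution is at mean distance at most $\frac12\sqrt{n_j/n}$ from its expectation. The expected fraction is thus at most $4e_j$. The exceptional cell has $\pi$-probability at most $e_j$. So with probability at least $1-5e_j$ the new points share a non-exceptional cell, and we go on to the next stage. Otherwise we stop and return them.

\emph{Last stage.} After $J$ successful stages the distance is at most $2^{-J}\rho$. Let $\pi,\pi'$ be the laws of the runs of duration $2^{-J}\rho^2$ with $J$ attempts from the two points. By \eqref{KS} and \eqref{RUN},
\[
\|\pi-\pi'\|\le C_02^{-\beta J/2}+2^{1-J}\le Ce^{-cm^2}.
\]
Draw $Z$ from $\pi$ and obtain $Z'$ from \textbf{(I2)}. This is the only use of that instruction.

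\emph{Conclusion.} We have $\P(Z\ne Z')\le\sum_j5e_j+Ce^{-cm^2}\le1/2$. The displacements and the sizes of the moves are at most $Cj^C2^{-j}\rho$ in stage $j$, and at most $CJ2^{-J/2}\rho$ in the last stage. These bounds add up to at most $C\rho$, which determines $C_1$. Lemma \ref{LEM_EQ}(i), applied to each coordinate in the joint filtration, gives the two equivalences.

Since $2-\alpha\in[1,2]$, we have $g(\lambda\rho)\le1+(\lambda+\lambda^2)g(\rho)$ for all $\lambda>0$. The cost is therefore at most
\[
C\Gamma g(\rho)+\sum_{j\le J}Cj^C\,\Gamma\,g(Cj^C2^{-j}\rho)\le C\Gamma\big(g(\rho)+J^C\big).
\]
This determines $n_0$. \qed

\subsection{Proof of Proposition \ref{PROP_HARNACK}.}\label{SEC_HARNACK}
We use the linear Bernoulli factory of Huber \cite{Hu}. Let $\lambda>1$ and $q\in(0,1)$ be known. Given independent flips of a coin with unknown probability $\varpi$ such that $\lambda\varpi\le1-q$, it produces one flip of probability exactly $\lambda\varpi$. It uses $O(\lambda/q)$ flips and operations on average.

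\begin{LEM}[Splitting with a known weight]\label{LEM_SPLIT}
Suppose that an experiment of cost $\mathsf c\ge1$ produces a variable $Y$ and the indicator of an event $E$. Suppose that $\P(E)\ge2q$ for a known $q\in(0,1/4]$. Then
\[
\Law(Y)=q\Law(Y\mid E)+(1-q)G,
\]
where $G$ is a probability measure that can be sampled at cost $C\mathsf c/q$.
\end{LEM}
\begin{proof}
We have
\[
G=\frac{\P(E^c)}{1-q}\Law(Y\mid E^c)+\frac{\P(E)-q}{1-q}\Law(Y\mid E).
\]
The first weight is at most $(1-2q)/(1-q)\le1-q$. The factory therefore selects a component with $O(1/q)$ experiments. We sample the selected conditional law by rejection. Averaged over the selection, this takes at most $2/(1-q)$ further experiments.
\end{proof}

In the rest of this proof $\sim$ stands for $\sim_{t+2s^2}$. Put $\rho_j=s/(2C_1j^2)$, so that $\sum_jC_1\rho_j<s$. For $j\ge1$ let
\[
\mathcal W_j=\Big[t+s^2,\ t+s^2+\sum_{i<j}(C_1\rho_i)^2\Big]\times\bar B\Big(x^*,\sum_{i<j}C_1\rho_i\Big).
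\]

\emph{Step 1: approaching a point.} Fix $j$ and $w=(t_w,x_w)\in\mathcal W_j$. Let $\bar s^2=t_w-t\in[s^2,2s^2]$ and
\[
\mathcal D_i=\{t_w-4^{-i}\bar s^2\}\times\bar B(x_w,2^{1-i}\bar s),\qquad i_j=\lceil\log_2(8C_1j^2)\rceil .
\]
Then $z\in\mathcal D_0$, and every point of $\mathcal D_{i_j}$ is within distance $\rho_j$ of $w$. Choose $k_0$ with $2^{-k_0}\le c_0/2$.

Starting from $z$, make successive runs with $k_0$ attempts to the times of $\mathcal D_1,\dots,\mathcal D_{i_j}$. Stop as soon as a run ends outside its target set. By \eqref{SUPP} and \eqref{RUN}, each run succeeds with probability at least $c_0/2$. The probability of \emph{arrival} in $\mathcal D_{i_j}$ is thus at least $4q_j$, where
\[
q_j:=\tfrac14(c_0/2)^{i_j}\ge cj^{-C}.
\]
The numbers $q_j$ are known and depend only on $j,d,\Lambda$.

\emph{Step 2: a common part.} If there is no arrival, let $Y$ be the point where we stopped. On arrival, apply Proposition \ref{PROP_COUPLE} with $\rho=\rho_j$ to $w$ and the arrival point, and call the output $(Z,Y)$. Let $E=\{\text{arrival},\ Y=Z\}$. By Lemma \ref{LEM_EQ}(i) and Proposition \ref{PROP_COUPLE},
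\[
\Law(Y)\sim\delta_z,\qquad\Law(Z\mid\text{arrival})\sim\delta_w,\qquad\P(E\mid\text{arrival})\ge\tfrac12,\qquad\P(E)\ge2q_j .
\]
Since $g(s)\ge s\ge m^{n_0}$, this experiment costs at most $Cj\,\Gamma g(s)$. It can be conditioned on arrival by rejection, which multiplies the cost by at most $1/q_j$.

Put $S_j(w)=\Law(Y\mid E)=\Law(Z\mid E)$. Apply Lemma \ref{LEM_SPLIT} to $Y$ with weight $q_j$. Apply it also to $Z$, in the conditioned experiment, with weight $1/4$. We obtain
\begin{equation}\label{TWO}
\delta_z\sim q_jS_j(w)+(1-q_j)G_j(w),\qquad\delta_w\sim\tfrac14S_j(w)+\tfrac34F_j(w).
\end{equation}
The probability measures $G_j(w)$ and $F_j(w)$ can be sampled at cost $Cj^C\Gamma g(s)$. Moreover $F_j(w)$ is supported in $\mathcal W_{j+1}$, and $G_j(w)$ is supported in $[t,t+2s^2]\times\bar B(x^*,Cs)$.

\emph{Step 3: summation.} Define $\mu_1=\delta_{z^*}$ and $\mu_{j+1}=\mu_jF_j$, so that $\mu_j$ is supported in $\mathcal W_j$. Put $\omega_j=\frac14(\frac34)^{j-1}$. Iterating the second relation in \eqref{TWO} gives
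\[
\delta_{z^*}\sim\sum_{j\ge1}\omega_j\,\mu_jS_j .
\]
Define $\theta=(\sum_j\omega_j/q_j)^{-1}$. The series converges because $1/q_j$ grows polynomially, and $\theta\le1/4$ because $q_j\le1/4$.

Integrate the first relation in \eqref{TWO} against $\mu_j$. Then average over $j$ with the weights $\theta\omega_j/q_j$, which sum to one. This yields
\[
\delta_z\sim\theta\,\delta_{z^*}+\sum_{j\ge1}\frac{\theta\omega_j(1-q_j)}{q_j}\,\mu_jG_j .
\]
The last sum has mass $1-\theta$, and we define it to be $(1-\theta)\nu_{z,z^*}$.

To sample $\nu_{z,z^*}$, draw $j$ according to these known weights. Then, starting from $z^*$, apply $F_1,\dots,F_{j-1}$ and finally $G_j$. The cost is at most $\sum_jC(3/4)^jj^C\,\Gamma g(s)\le C_2\Gamma g(s)$. \qed

\subsection{Proof of Proposition \ref{PROP_BLOCK}.}
Take $z$ as the origin, and measure lengths in units of $r$ and times in units of $r^2$. Put $v=\Gamma r^{2-\alpha}$. In these units an $r$-move costs at most $v\,\E\Delta t$. An application of Proposition \ref{PROP_HARNACK} with time gap $s^2\ge1$ costs at most $C_2vs^2$.

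We use parameters $\eta\in(0,1/4]$, $\lambda\ge1$, $M\ge2$ and $N$. They will be chosen in this order and will depend only on $d,\Lambda$. Put
\[
p=\frac\theta{2M},\qquad\zeta=\frac{\lambda A}{\sqrt N},\qquad t^*=N+1+4\eta^2N,\qquad z^*=(t^*,0).
\]
We take $N$ so large that $N\ge\lambda$, $\zeta\le1/5$, $A\le\eta\sqrt N$ and $t^*\le2N$.

\emph{Step 1: the martingale.} Under $\P$, let $Z_k=(t_k,x_k)$ be the chain of successive $r$-moves from the origin. Define
\[
L_0=1,\qquad L_{k+1}=L_k(1+\xi_k),\qquad\xi_k=-\frac\lambda N\,x_k\cdot(x_{k+1}-x_k),
\]
\[
\tau=\min\{k:\ t_k\ge N\ \text{ or }\ |x_k|\ge\eta\sqrt N\ \text{ or }\ L_k\ge M\}.
\]
The time $\tau$ is a.s.\ finite, and $|\xi_k|\le\zeta$ for $k<\tau$. By \eqref{MOM}, $L_{k\wedge\tau}$ is a positive martingale bounded by $2M$. Thus
\[
D_k:=p\,L_{k\wedge\tau}
\]
is a martingale with values in $(0,\theta]$ and mean $p$. It represents the negative mass at $z^*$ that remains to be cancelled.

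We have $t_\tau\le N+1$ and $|x_\tau|\le2\eta\sqrt N$. Hence $t^*-t_\tau\ge4\eta^2N\ge1\vee|x_\tau|^2$, and Proposition \ref{PROP_HARNACK} applies to the pair $(Z_\tau,z^*)$. Introduce the probability measures
\[
\P^+=L_\tau\,\P,\qquad\P^-=\frac{1-D_\tau}{1-p}\,\P .
\]

\emph{Step 2: the procedure.} With probability $p$, return $z^*$. Otherwise, sample the chain up to $\tau$ under $\P^-$. Then return a sample of $\nu_{Z_\tau,z^*}$ with probability
\[
\frac{D_\tau(1-\theta)}{\theta(1-D_\tau)}\le1,
\]
and return $Z_\tau$ with the remaining probability. The law of the output is
\begin{equation}\label{MU}
\mu=p\,\delta_{z^*}+\E\Big[\Big(1-\frac{D_\tau}\theta\Big)\delta_{Z_\tau}+\frac{D_\tau}\theta(1-\theta)\,\nu_{Z_\tau,z^*}\Big].
\end{equation}
By \eqref{SPLIT}, the identity $\E D_\tau=p$ and Lemma \ref{LEM_EQ}(i),
\[
\mu\sim_{4N}p\,\delta_{z^*}+\E\big[\delta_{Z_\tau}-D_\tau\delta_{z^*}\big]=\Law_\P(Z_\tau)\sim_{4N}\delta_z .
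\]
With $K=4C_2\sqrt N$, the measure $\mu$ has the required support and only $\HH(Kr)$ has been used. Also $\mu(\Delta t\ge1)\ge p$. It remains to bound the cost.

\emph{Step 3: the cost of the chain.} Under $\P^-$, given the past and on $\{k<\tau\}$, the next step has density
\[
\frac{1-D_{k+1}}{1-D_k}=1-\frac{D_k}{1-D_k}\,\xi_k\in[1-\zeta,1+\zeta]
\]
with respect to the $r$-move from $Z_k$. This density is an explicit function of the proposed step. Rejection sampling therefore uses $1+\zeta$ proposals on average.

Since $v\ge m_0$, for $m_0$ large the bookkeeping increases the cost bound of a proposal by at most a factor $1+\zeta$. Writing $\E_k$ for conditional expectations, the step costs at most
\[
(1+\zeta)^2\,v\,\E_k[t_{k+1}-t_k]\le\frac{(1+\zeta)^2}{1-\zeta}\,v\,\E_k^-[t_{k+1}-t_k]\le(1+4\zeta)\,v\,\E_k^-[t_{k+1}-t_k].
\]
The whole chain thus costs at most $(1+4\zeta)\,v\,\E^-t_\tau$.

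Let $\bar t\le4N$ be the mean time under $\mu$. The jump ends at time $t^*\ge N$, and the other branch ends no earlier than $t_\tau$. Hence $(1-p)\E^-t_\tau\le\bar t-pN$. By \eqref{MU}, the Harnack sampler is called with a weight at most $D_\tau/\theta=pL_\tau/\theta$ relative to $\P$. The total cost of the block is therefore at most
\begin{equation}\label{COST}
(1+4\zeta)\,v\,(\bar t-pN)+\frac{pC_2}\theta\,v\,\E^+[t^*-t_\tau]+C .
\end{equation}

\emph{Step 4: under $\P^+$ the chain ends close to $z^*$.} Under $\P^+$ a step has density $1+\xi_k\ge1/2$ with respect to the $r$-move. By \eqref{MOM} its mean duration is at least $1/4$, so
\[
\E^+\tau\le4(N+1).
\]
Its mean displacement is $-(\lambda/N)\Sigma_kx_k$, where $\Sigma_k\ge(2\Lambda)^{-1}I$ is the covariance of the move. For $|y|\le A$ we have $|x+y|^4\le|x|^4+4|x|^2\,x\cdot y+C(1+|x|^2)$. On $\{k<\tau\}$ it follows that
\[
\E_k^+\big[|x_{k+1}|^4-|x_k|^4\big]\le-\frac{2\lambda}{\Lambda N}|x_k|^4+C(1+|x_k|^2)\le\frac{CN}\lambda .
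\]
Thus $\E^+|x_\tau|^4\le CN^2/\lambda$.

Next, $\E_k^+\log(1+\xi_k)\le\E_k^+\xi_k=\E_k\xi_k^2\le\zeta^2$, so that $\E^+\log L_\tau\le C\lambda^2$. Moreover $\E^+(\log L_\tau)_-=\E[L_\tau(\log L_\tau)_-]\le1$. Markov's inequality now gives
\[
\P^+(t_\tau<N)\le\P^+\big(|x_\tau|\ge\eta\sqrt N\big)+\P^+(L_\tau\ge M)\le\frac C{\lambda\eta^4}+\frac{C\lambda^2}{\log M},
\]
with $C$ independent of $\eta,\lambda,M,N$. Consequently
\[
\frac1N\,\E^+[t^*-t_\tau]\le4\eta^2+\frac C{\lambda\eta^4}+\frac{C\lambda^2}{\log M}+\frac1N .
\]

\emph{Step 5: choice of the parameters.} Choose $\eta$, then $\lambda$, then $M$, so that the right-hand side is at most $\theta/(4C_2)$ for all large $N$. This fixes $p$ independently of $N$. The second term of \eqref{COST} is then at most $vpN/4$.

Finally choose $N$ so large that $16\zeta N+C\le pN/4$, where $C$ is the last term of \eqref{COST}. This is possible because $\zeta N=\lambda A\sqrt N$. Since $v\ge1$ and $\bar t\le4N$, the quantity \eqref{COST} is at most
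\[
v\Big(\bar t-\frac{pN}2\Big)\le\Big(1-\frac p8\Big)v\,\bar t .
\]
In the original units this is $(1-p/8)\,\Gamma r^{-\alpha}\,\E\Delta t$. \qed

\subsection{Proof of Proposition \ref{PROP_MICRO}.}
Here constants may also depend on $\gamma$. Let $(t_0,x_0)$ be the starting point, let $\sigma_0$ be the Cholesky factor of $a(t_0,x_0)$, and let $\Pi$ be the projection onto $\bar B(0,m)$. For $t\in[0,1]$ set
\[
\bar a(t,y)=\sigma_0^{-1}\,a\big(t_0+ht,\ x_0+\sqrt h\,\sigma_0\Pi y\big)\,(\sigma_0^{-1})^* .
\]
The H\"older constant of $\bar a$ is at most $Ch^{\gamma/2}\le Cm^{-4}$. Hence $|\bar a-I|\le\omega:=m^{-2}$.

Let $\bar p$ be the density at time $1$ of the diffusion with matrix $\bar a$ started at the origin. This diffusion leaves a ball of radius $cm$ before time $1$ with probability at most $Ce^{-cm^2}$. It therefore suffices to sample $y$ from $\bar p$ conditioned on $\bar B(0,m)$ and to return $(t_0+h,x_0+\sqrt h\,\sigma_0y)$.

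\emph{Parametrix bounds.} For $z=(t,y)$ and $z'=(t+\tau,y')$ with $\tau>0$, let $\tilde p(z,z')$ be the centered Gaussian density with covariance $\tau\bar a(z')$, evaluated at $y'-y$. Let $q(z,z')$ be the same with covariance $(1+2\omega)\tau I$. Put
\[
H(z,z')=\tfrac12\Tr\big[(\bar a(z)-\bar a(z'))\,D_y^2\tilde p(z,z')\big].
\]
The classical parametrix expansion (\cite[Chapter 1]{Fr}, see also \cite[Section 3.2]{KM}) reads
\begin{equation}\label{PARAM}
\bar p(y)=\sum_{n\ge0}\tilde p\otimes H^{(n)}\big((0,0),(1,y)\big),
\end{equation}
where $\otimes$ is the space-time convolution and $H^{(n)}$ is the $n$-fold convolution of $H$. Comparing the Gaussian exponents gives $\tilde p\le2\exp(-\omega|y'-y|^2/(4\tau))\,q$. Hence
\begin{equation}\label{HB}
|H|\le Cm^{-4}\tau^{\gamma/2-1}\Big(1+\frac{|y'-y|^2}\tau\Big)^{3/2}\tilde p\le Cm^{-4}\omega^{-3/2}\tau^{\gamma/2-1}q=\frac Cm\,\tau^{\gamma/2-1}q .
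\end{equation}
Write $\tilde p(y)$ and $q(y)$ for the values at $((0,0),(1,y))$. For $|y|\le m$ we also have
\[
\tfrac15\le e^{-3\omega m^2/2}\le\tilde p(y)/q(y)\le2 .
\]

\emph{A bounded unbiased estimator.} Given $y$, draw $n\ge1$ with probability $2^{-n}$. Draw independent $\tau_1,\dots,\tau_n$ with density $\frac\gamma2\tau^{\gamma/2-1}$ on $(0,1)$. If their sum is at least $1$, put $V=0$.

Otherwise put $z_0=(0,0)$ and $z_{n+1}=(1,y)$. Let $z_i$ be the point at time $1-\tau_i-\dots-\tau_n$ of a Brownian bridge from $z_0$ to $z_{n+1}$ with variance parameter $1+2\omega$. Put
\[
V=2^n\,\frac{\tilde p(z_0,z_1)}{q(z_0,z_1)}\prod_{i=1}^n\frac{H(z_i,z_{i+1})}{\frac\gamma2\tau_i^{\gamma/2-1}\,q(z_i,z_{i+1})}.
\]
By \eqref{PARAM}, $\E V=(\bar p(y)-\tilde p(y))/q(y)$. By \eqref{HB}, $|V|\le2(C/m)^n\le1/10$. Computing $V$ takes $O(n)$ operations, so its cost is bounded.

\emph{Rejection.} Propose $y$ with density $q$, and reject it if $|y|>m$. Otherwise accept it with probability $\frac13(\tilde p(y)/q(y)+V)$, which lies in $[0,1]$. Given $y\in\bar B(0,m)$, the acceptance probability is $\bar p(y)/(3q(y))$. The accepted point therefore has the required law. Each trial succeeds with probability at least $1/4$, so the total cost is bounded. \qed

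\end{document}
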